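\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\hrw}{h_{\mathrm{RW}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title[The dimension of stationary measures]{A short proof of the dimension
bound for systems which contract on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the stationary measure of finitely many Lipschitz maps of $\R^d$
which are applied at random and contract on average. Nicol, Sidorov and
Broomhead showed that the Hausdorff dimension of $\mu$ is at most the entropy
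of the associated random walk divided by the modulus of the Lyapunov exponent.
We obtain their theorem by applying the stationarity equation to the level sets
of the function $\sup_{r>0}\mu B(x,r)/r^s$. The proof needs no Shannon theorem,
ergodic theorem or law of large numbers, and no coding of points by sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be the iterated function system (IFS) given by Lipschitz maps
$f_1,\dots,f_m$ of $\R^d$ and a probability vector $\ov p=(p_1,\dots,p_m)$.
Maps of probability zero affect neither side of the main estimate, so we assume
that all $p_i$ are positive. Let $\nu$ be the Bernoulli measure with weights
$\ov p$ on the sequences $\om=(\om_0,\om_1,\dots)$, and put
\[
f^{(n)}_\om:=f_{\om_0}\circ\dots\circ f_{\om_{n-1}},\qquad
h(\ov p):=\sum_{i=1}^m p_i\log p_i .
\]
Write $\|g\|$ for the Lipschitz constant of $g$. We say that $\Phi$
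{\em contracts on average} if there is a constant $\chi\in[-\infty,0)$, the
{\em Lyapunov exponent}, such that
\begin{equation}\label{contract}
\lim_{n\to\infty}\frac1n\log\|f^{(n)}_\om\|=\chi\quad\text{for $\nu$-a.e. }\om.
\end{equation}
This is the hypothesis of \cite{NSB}.\footnote{We quote from the arXiv preprint
of \cite{NSB}. The $\log^+$ printed in the hypothesis there has to be read as
$\log$, since the limit is negative.}
Such a system has a unique {\em stationary measure} (see \cite{El,DF}), that is,
a Borel probability measure $\mu$ with
\begin{equation}\label{stat1}
\mu(E)=\sum_{i=1}^m p_i\,\mu(f_i^{-1}E)\quad\text{for all Borel sets }E.
\end{equation}
Equation (\ref{stat1}) is the only property of $\mu$ that we use.

Let $B(x,r)$ be the open ball with centre $x$ and radius $r$. As in \cite{NSB},
we work with the (upper) Hausdorff dimension
\begin{equation}\label{dimdef}
\dim_H(\mu)=\mu\text{-}\esssup_x\ \liminf_{r\to0}\frac{\log\mu B(x,r)}{\log r}.
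\end{equation}
It coincides with the infimum of the dimensions of Borel sets of full measure
\cite[Chapter~10]{Fa}. We do not rely on this fact: Remark~\ref{sets} treats the
second definition directly.

M.~Nicol, N.~Sidorov and D.~Broomhead \cite{NSB} bounded $\dim_H(\mu)$ by the
ratio of an entropy to $|\chi|$. The bound cannot be improved in general. For
instance, it is attained by Bernoulli convolutions with a Pisot parameter, by a
theorem of S.~Lalley \cite{La}.

The purpose of this note is to give a simpler proof of that bound, in full
generality. The idea is to look at
\begin{equation}\label{M}
M(x):=\sup_{r>0}\frac{\mu B(x,r)}{r^s}.
\end{equation}
When $s$ exceeds the bound, a suitable step of the random walk increases
$\log M$ by a positive amount on average. By stationarity, the same step leaves
the distribution of $M$ unchanged. This forces $M=\infty$ almost everywhere, and
so $\dim_H(\mu)\le s$.

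Section~\ref{sec-bound} contains the theorem, a comparison with earlier
arguments, and the proof. The whole proof consists of Lemma~\ref{drift} and
three short steps. Section~\ref{sec-ex} contains two examples and is not needed
for it.

\section{An upper bound for the dimension of the stationary
measure}\label{sec-bound}

Let $D_n$ be the finite set of distinct maps of the form $f^{(n)}_\om$. For
$g\in D_n$ put $\mu_n(g):=\nu\{\om:f^{(n)}_\om=g\}>0$. Iterating (\ref{stat1})
and collecting equal maps gives
\begin{equation}\label{stat}
\mu(E)=\sum_{g\in D_n}\mu_n(g)\,\mu(g^{-1}E).
\end{equation}
Let $H_n:=-\sum_{g\in D_n}\mu_n(g)\log\mu_n(g)$. The sequences $H_n$ and
$\log\#D_n$ are subadditive, so we may define the {\em entropy of the random
walk} and the {\em growth rate} of the semigroup by
\[
\hrw:=\lim_{n\to\infty}\frac{H_n}n,\qquad
\theta:=\lim_{n\to\infty}(\#D_n)^{1/n}.
\]
In \cite{NSB} the entropy is normalized as $H_\mu=\hrw/\log\theta$, with
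$H_\mu=0$ if $\theta=1$. Since $H_n\le\log\#D_n$, we have $H_\mu\log\theta=\hrw$
in both cases.

We need one fact from calculus.

\begin{lemma}\label{drift}
Let $(q_j)$ be a finite probability vector and let $w_j$ be real numbers with
$\sum_jq_jw_j>0$. If $F:\R\to[0,1]$ is nondecreasing and
\[
F(t)\ge\sum_jq_jF(t+w_j)\quad\text{for all }t\in\R,
\]
then $F$ is constant.
\end{lemma}

\noindent{\bf Proof:} Let $\Delta:=F(+\infty)-F(-\infty)\ge0$. For any real $w$,
as $T\to\infty$,
\[
\int_{-T}^T\bigl(F(t+w)-F(t)\bigr)\,dt
=\int_T^{T+w}F-\int_{-T}^{-T+w}F\ \longrightarrow\ w\Delta .
\]
Integrating the hypothesis therefore gives $\Delta\sum_jq_jw_j\le0$, whence
$\Delta=0$.\qed

\medskip
We can now state the main theorem of \cite{NSB}.

\begin{thm}[Nicol, Sidorov and Broomhead]\label{main}
If $\Phi$ contracts on average, then
\[
\dim_H(\mu)\le\frac{\hrw}{|\chi|}=-\frac{H_\mu\log\theta}{\chi},
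\]
where the ratio is $0$ if $\chi=-\infty$.
\end{thm}

\begin{cor}\label{cor}
We have $\dim_H(\mu)\le\min\{\log\theta,|h(\ov p)|\}/|\chi|$. If this ratio is
less than $d$, then $\mu$ is singular.
\end{cor}

\noindent{\bf Proof:} Use $H_n\le\log\#D_n$ and $H_n\le nH_1\le n|h(\ov p)|$,
and recall that sets of dimension less than $d$ have Lebesgue measure zero.\qed

\begin{rmk}
The earlier proofs known to us all work with long typical words. In \cite{NSB},
Kingman's theorem is used to extend the Shannon theorem of Y.~Derriennic
\cite{De} and of V.~Kaimanovich and A.~Vershik \cite{KV} to semigroups. One then
selects sets of sequences on which the convergence is uniform, and passes to
$\R^d$ by means of the coding map and the ergodicity of the shift. M.~Rams
\cite{Ra}, and J.~Jaroszewska and M.~Rams \cite{JR}, use the ergodic theorem to
build covers from typical words; see also T.~Jordan and M.~Pollicott \cite{JP}.
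A.~Anckar \cite{An} estimates balls along return times. These papers have other
aims as well, such as place-dependent probabilities or packing dimension, which
we do not address. The shortest argument we know with the entropy $\hrw$ is in
\cite[Section~1.2]{OA}, written for strictly contracting similarities of the
line. It takes $D_n$ as a new alphabet, applies the strong law of large numbers,
counts typical prefixes and covers their images in the compact attractor.

We borrow the standard device of fixing $n$ and working with $D_n$. The estimate
(\ref{ball}) below is essentially the basic inequality of \cite{NSB}, and the
densities $\mu B(x,r)/r^s$ are a classical tool \cite{Fa}. Lemma~\ref{drift} is
an elementary relative of the Choquet--Deny theorem \cite{CD}, and of the
familiar fact that an integrable coboundary has mean zero. Inequalities for the
L\'evy concentration function $\sup_x\mu B(x,r)$ were used by A.~Lasota and
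J.~Myjak \cite{LM} to estimate a different dimension of invariant measures. What
we have not seen elsewhere is the use of stationarity on the distribution of
$M$, which makes typical words unnecessary.
\end{rmk}

\begin{exam}
To illustrate the proof, take the system $f_1(x)=2x+1$, $f_2(x)=\frac1{16}x+1$,
$p_1=p_2=\frac12$ from \cite{NSB}. Step~2 below gives
\[
M(f_1x)\ge2^{-1-s}M(x),\qquad M(f_2x)\ge2^{4s-1}M(x).
\]
The mean of the two exponents is positive exactly when $s>\frac23$, and Step~3
then yields $\dim_H(\mu)\le\frac23$.
\end{exam}

\noindent{\bf Proof of Theorem~\ref{main}:} Fix $0<c<|\chi|$ and $s>\hrw/c$. It
suffices to show that $\dim_H(\mu)\le s$.

\smallskip\noindent{\em Step 1: the choice of $n$.} For $g\in D_n$ put
\[
\ell_g:=\max\{\|g\|,e^{-cn}\},\qquad w_g:=\log\mu_n(g)-s\log\ell_g .
\]
The functions $\frac1n\log\max\{\|f^{(n)}_\om\|,e^{-cn}\}$ are uniformly
bounded, because $\|f^{(n)}_\om\|\le(\max_i\|f_i\|)^n$. By (\ref{contract}) they
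tend to $-c$ a.e. Bounded convergence gives
\[
\frac1n\sum_{g\in D_n}\mu_n(g)w_g\ \longrightarrow\ -\hrw+sc>0 .
\]
Fix one $n$ for which this sum is positive.

\smallskip\noindent{\em Step 2: the action of one map.} The function
$M:\R^d\to(0,+\infty]$ defined by (\ref{M}) is lower semicontinuous, hence
Borel. Each $g\in D_n$ maps $B(x,r)$ into $B(gx,\ell_gr)$. Keeping only the term
of $g$ in (\ref{stat}), we get
\begin{equation}\label{ball}
\mu B(gx,\ell_gr)\ge\mu_n(g)\,\mu B(x,r).
\end{equation}
Divide by $(\ell_gr)^s$ and take the supremum over $r$:
\begin{equation}\label{key}
M(gx)\ge e^{w_g}M(x)\quad\text{for all }x\in\R^d .
\end{equation}

\smallskip\noindent{\em Step 3: stationarity.} Let
$F(t):=\mu\{x:M(x)>e^{-t}\}$. This function is nondecreasing, and by
(\ref{stat}) and (\ref{key}),
\begin{equation}\label{super}
F(t)=\sum_{g\in D_n}\mu_n(g)\,\mu\{x:M(gx)>e^{-t}\}
\ge\sum_{g\in D_n}\mu_n(g)F(t+w_g).
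\end{equation}
By Lemma~\ref{drift}, $F$ is constant. Hence
\[
\mu\{M=\infty\}=F(-\infty)=F(+\infty)=\mu\{M>0\}=1 .
\]
Since $\mu B(x,r)/r^s\le r^{-s}$, at a point where $M(x)=\infty$ there must be
arbitrarily small $r$ with $\mu B(x,r)\ge r^s$. The lower limit in
(\ref{dimdef}) is therefore at most $s$ for $\mu$-a.e. $x$.\qed

\begin{rmk}\label{sets}
If $\dim_H(\mu)$ is defined through sets of full measure, Steps~2 and~3 may be
replaced by the following argument, which needs no covering lemma. Call
$\sum_jr_j^s$ the {\em cost} of a finite family of balls $B(x_j,r_j)$. Let
$F(t)$ now be the supremum of the measure of the union of a family of cost at
most $e^t$. Then $F$ is nondecreasing and $F(+\infty)=1$.

For each $g\in D_n$ take a family of cost at most $e^{t+w_g}$, with union $U_g$,
and replace each of its balls $B(x,r)$ by $B(gx,\ell_gr)$. Together the new
balls cost at most
\[
\sum_g\ell_g^se^{t+w_g}=e^t\sum_g\mu_n(g)=e^t .
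\]
Their union $U$ satisfies $g^{-1}U\supset U_g$ for all $g$, so
$\mu(U)\ge\sum_g\mu_n(g)\mu(U_g)$ by (\ref{stat}). Thus
$F(t)\ge\sum_g\mu_n(g)F(t+w_g)$ again, and $F\equiv1$ by Lemma~\ref{drift}.
Choose families of cost at most $e^{-k}$ whose unions $V_k$ have
$\mu(V_k)>1-1/k$. Then $\bigcap_j\bigcup_{k\ge j}V_k$ has full $\mu$-measure and
zero $s$-dimensional Hausdorff measure.
\end{rmk}

\section{Examples}\label{sec-ex}

The inequality $F(t)\ge\sum_g\mu_n(g)F(t+w_g)$ was derived for any $s>0$, any
$n$ and any positive numbers $\ell_g\ge\|g\|$. The first example uses it at the
critical exponent.

\begin{exam}
Let $\la>1$, let $R$ be an orthogonal matrix and $\ov e$ a unit vector in
$\R^d$, and put
\[
f_1(x)=\la^{-1}Rx,\qquad f_2(x)=x+\ov e,\qquad p_1=p_2=\tfrac12 .
\]
Such systems are studied in \cite{NSB} for $d=1,2$. Here
$\chi=-\frac12\log\la$, so Corollary~\ref{cor} gives
$\dim_H(\mu)\le s:=2\log2/\log\la$.

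Take this very $s$, with $n=1$ and $\ell_g=\|g\|$. The two numbers $w_g$ are
$\pm\log2$, so the function $F$ of Remark~\ref{sets} satisfies
\[
F(t)\ge\tfrac12F(t+\log2)+\tfrac12F(t-\log2).
\]
The sequence $F(k\log2)$, $k\in\Z$, is bounded and concave, hence constant.
Therefore $F\equiv1$, and $\mu$ is carried by a set of zero $s$-dimensional
Hausdorff measure. In particular, $\mu$ is singular for all $\la\ge4^{1/d}$. For
$d=2$ this adds the endpoint $\la=2$ to the range $\la>2$ found in \cite{NSB}.
\end{exam}

\begin{exam}
Let $f_i(x)=(x+i)/2$ for $i=0,1,2$, with probabilities
$\frac14,\frac12,\frac14$. Each digit is distributed as the sum of two
independent fair bits, so $\mu$ is the law of the sum of two independent uniform
variables on $[0,1]$. Thus $\mu$ is absolutely continuous and $\dim_H(\mu)=1$.
The set $D_n$ consists of the maps $2^{-n}(x+j)$ with $0\le j\le2^{n+1}-2$.
Hence $\theta=2$, $\chi=-\log2$ and $|h(\ov p)|=\frac32\log2$, and both
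Theorem~\ref{main} and Corollary~\ref{cor} are equalities.

This example explains the form of Corollary~\ref{cor}. Corollary~2.3 of the
preprint \cite{NSB} states the bound $|h(\ov p)|\log\theta/(|\chi|\log m)$,
which here would be $\log8/\log9<1$. It rests on the inequality
$H_\mu\le|h(\ov p)|/\log m$, which can fail for unequal probabilities. The case
of equal probabilities and the other corollary of \cite{NSB} are contained in
Corollary~\ref{cor}, and the main theorem is unaffected.
\end{exam}

\end{document}
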